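\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\bd}{\mathbf d}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\er}{\eqref}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Forms of equations for which the Harnack inequality holds]{On the Forms of Second Order Elliptic and Parabolic Equations for Which the Harnack Inequality Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

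\begin{abstract}
The Harnack inequality, with a constant independent of the smoothness of the coefficients, holds for equations in divergence form and in nondivergence form, and it fails for some equations which mix the two. We find all the forms for which it holds among the operators
\[ a_{ij}(v)D_{ij}u+b^{\alpha}_{ij}(v)D_iv_{\alpha}D_ju, \]
where $v$ is an arbitrary vector function with values in a compact set. This family contains all mixtures of the two classical forms. For parabolic equations, the classical forms are the only ones. For elliptic equations in $\bR^n$, $n\ge2$, there is exactly one more:
\[ D_i(T_{ij}D_ju)+T_{ij}D_{ij}u=0,\qquad T_{ij}=T^0_{ij}+g_i(x)f_j, \]
with constant $T^0$ and $f$. We prove the Harnack inequality for this third form, with a constant depending only on the dimension and the ellipticity. In all the remaining cases there is no estimate for the modulus of continuity.
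\end{abstract}

\maketitle

\section{Introduction}\label{S1}

There are two classical regularity theories for second order equations with measurable coefficients. The theory of De Giorgi \cite{DG}, Nash \cite{N} and Moser \cite{M1,M2} treats operators in the \emph{divergence form}
\begin{equation}\label{D}\tag{D}
Lu=D_i(T_{ij}D_ju),
\end{equation}
and the theory of Krylov and Safonov \cite{KS} treats operators in the \emph{nondivergence form}
\begin{equation}\label{ND}\tag{ND}
Lu=T_{ij}D_{ij}u.
\end{equation}
Repeated indices are summed. The matrix $T$, which need not be symmetric, satisfies
\begin{equation}\label{U}\tag{U}
T_{ij}\xi_i\xi_j\ge\nu|\xi|^2\quad\text{for }\xi\in\bR^n,\qquad |T|\le\nu^{-1}.
\end{equation}
In both cases, nonnegative solutions of $Lu=0$ in the ball $B_2$ satisfy the \emph{Harnack inequality}
\begin{equation}\label{HE}
\sup_{B_1}u\le N\inf_{B_1}u,
\end{equation}
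and nonnegative solutions of $\pa_tu=Lu$ in the cylinder $C_2$, where $C_r:=(-r^2,0)\times B_r$, satisfy
\begin{equation}\label{HP}
\sup_{(-3,-2)\times B_1}u\le N\inf_{C_1}u.
\end{equation}
Here $N=N(n,\nu)$; see \cite{GT,Li}. H\"older estimates follow from these inequalities.

Ferretti and Safonov \cite{FS} derived both theories from growth lemmas in the spirit of Landis \cite{La}, and asked whether the conclusions survive for equations which combine the two forms. They found a one-dimensional counterexample for the sum of \er{D} and \er{ND}. Chen and Safonov \cite{CS} explained it by homogenization: periodic coefficients can create a large effective drift. They also showed that the estimates fail for $p\,\pa_tu=D_i(T_{ij}D_ju)$ with $p=p(t,x)$. The positive results known to us either restrict the variables on which the coefficients depend, as for $p=p(x)$ in \cite{PE}, or add to \er{D} or \er{ND} first order terms controlled by an integrability or a divergence condition \cite{NU,S}. See \cite{AN} for a survey.

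These examples leave open whether \er{D} and \er{ND} are the only forms which admit a theory with measurable coefficients. We show that for elliptic equations they are not. There is a third one, and it is of mixed type:
\begin{equation}\label{S}\tag{S}
Lu=D_i(T_{ij}D_ju)+T_{ij}D_{ij}u,\qquad T_{ij}=T^0_{ij}+g_if_j,
\end{equation}
where the matrix $T^0$ and the vector $f\neq0$ are constant, and $g$ is an arbitrary vector function.

\begin{theorem}[Harnack inequality]\label{T1}
Let $n\ge2$, and let $L$ be of the form \er{S}, with a smooth matrix $T$ satisfying \er{U}. Then every nonnegative solution of $Lu=0$ in $B_2$ satisfies \er{HE} with $N=N(n,\nu)$.
\end{theorem}

After a linear change of variables, \er{S} becomes the Stratonovich operator
\[ \sum_{k<n}(D_k+h_kD_n)^2+(\sigma D_n)^2, \]
where $h_k$, $\sigma$ and $1/\sigma$ are bounded functions of all the variables. Its first order coefficient obeys no bound in any Lebesgue or Morrey space, and the drift is not divergence free.

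Our second result is that the list is now complete. To state it, we must say what a form of an equation is. Let $V\subset\bR^l$ be a simply connected domain, the set of admissible values of the coefficients. A \emph{structure} consists of smooth real $n\times n$ matrix functions $a,b^1,\dots,b^l$ on $V$, where $a$ is symmetric and positive definite. To each smooth function $v$ with values in $V$ it assigns the operator
\begin{equation}\label{Lv}
L_vu:=a_{ij}(v)D_{ij}u+b^{\alpha}_{ij}(v)\,D_iv_{\alpha}\,D_ju.
\end{equation}
Every elliptic sum of terms $\varphi(v)D_i(\psi(v)D_ju)$ can be written in this way. This covers \er{D}, \er{ND}, the mixed equations of \cite{FS,CS}, sums of squares of vector fields, and Laplace--Beltrami operators. We ask for estimates which depend on the range of $v$, but not on its smoothness.

\begin{theorem}[Elliptic equations]\label{T2}
Let $n\ge2$. The following properties of a structure are equivalent.

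(I) For each compact $V_0\subset V$ there is $N$ such that \er{HE} holds for all smooth $v:\bR^n\to V_0$ and all nonnegative solutions of $L_vu=0$ in $B_2$.

(II) For each compact $V_0\subset V$ there are $r,\theta\in(0,1)$ such that $\osc_{B_r}u\le\theta\osc_{B_1}u$ for all smooth $v:\bR^n\to V_0$ and all bounded solutions of $L_vu=0$ in $B_1$.

(III) The effective drift \er{drift} vanishes for every periodic $v$.

(IV) There are a smooth function $\rho>0$ on $V$ and a smooth matrix function $T$ on $V$, with positive definite symmetric part, such that $\rho(v)L_v$ has one and the same of the forms \er{D}, \er{ND}, \er{S} for all $v$, with the matrix $T(v)$.
\end{theorem}

\begin{theorem}[Parabolic equations]\label{T3}
Let $n\ge1$. Consider the equations $\pa_tu=L_vu$ with $v=v(t,x)$, and replace \er{HE} by \er{HP} and balls by cylinders in (I) and (II). Then each of (I), (II), (III) is equivalent to the following property.

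(IV$'$) For a smooth matrix function $T$ on $V$, either $L_v=D_i(T_{ij}(v)D_j\,\cdot\,)$ for all $v$, or $L_v=T_{ij}(v)D_{ij}$ for all $v$.
\end{theorem}

Thus the mechanism found in \cite{CS} is the only obstruction. The following special case shows all three forms at once.

\begin{corollary}\label{C1}
Let $n\ge2$, $\vartheta\in\bR$, $\delta\in(0,1)$, and
\[ Lu=D_{11}u+\dots+D_{n-1,n-1}u+q\,D_{nn}u+\vartheta\,D_nq\,D_nu. \]
The inequality \er{HE} holds uniformly over smooth $q(x)$ with $|q-1|\le\delta$ if and only if $\vartheta\in\{0,\frac12,1\}$. The inequality \er{HP} holds uniformly over smooth $q(t,x)$ with $|q-1|\le\delta$ if and only if $\vartheta\in\{0,1\}$.
\end{corollary}

The values $0,\frac12,1$ correspond to the It\^o, Stratonovich and H\"anggi--Klimontovich interpretations of noise (see \cite{ER} for the terminology).

Theorem \ref{T1} is proved in Section \ref{S2}. For $f=e_n$ the operator \er{S} satisfies $D_nL=L^*D_n$, so that nonnegative solutions of the adjoint equation are derivatives of monotone solutions of $Lu=0$. This is a differential version of the relation between stationary measures and monotone harmonic functions which Deroin, Kleptsyn, Navas and Parwani \cite{DKNP} used for symmetric random walks on homeomorphisms of the line; compare also Siegmund's duality \cite{Si}. Our main tool is a \emph{cubic} energy identity for monotone solutions. It plays the role of the Caccioppoli inequality and of the Aleksandrov estimate. The passage from growth lemmas to the Harnack inequality then follows \cite{La,KS}.

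In Section \ref{S3} we use periodic homogenization, as in \cite{F,CS}, and derive algebraic consequences of the vanishing of the effective drift. In Section \ref{S4} we integrate these relations and obtain Theorems \ref{T2} and \ref{T3}.

As in \cite{CS}, all coefficients are smooth and all solutions are classical. The content of the estimates is that their constants do not depend on the smoothness.
\smallskip

BASIC NOTATIONS: $B_r(x)$ is the open ball of radius $r$ centered at $x$, $B_r:=B_r(0)$, and $|E|$ is the Lebesgue measure of $E$. For a matrix $M$ and $\xi,\eta\in\bC^n$ we write
\[ M(\xi,\eta):=M_{ij}\xi_i\eta_j,\quad M(\xi):=M(\xi,\xi),\quad M:D^2u:=M_{ij}D_{ij}u, \]
and $\sym M:=(M+M^t)/2$. The matrix $(g_if_j)$ is denoted by $g\otimes f$. The letters $N$ and $\kappa$ stand for large and small positive constants, which may change from line to line. In Section \ref{S2} they depend only on $n$ and $\nu$, unless other arguments are shown.

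\section{Elliptic equations of the third form}\label{S2}

Rotate the coordinates so that $f$ is parallel to $e_n$, and write $x=(y,z)$ with $y\in\bR^{n-1}$, $z=x_n$. Then $T_{ij}$ is constant for $j<n$. After a linear change of $y$, and with a new $\nu$, the matrix $a:=T+T^t$ and the operator take the form
\begin{gather}
a=\begin{pmatrix}I&h\\ h^t&q\end{pmatrix},\qquad \nu I\le a\le\nu^{-1}I,\notag\\
Lu=\Delta_yu+2h\cdot D_yu_z+qu_{zz}+\big(\dv_yh+\tfrac12q_z\big)u_z.\label{normal}
\end{gather}
This class is invariant under translations, dilations and the reflection $z\to-z$. On functions of $y$ alone, $L$ acts as $\Delta_y$. By adding a dummy variable to $y$, we may assume $n\ge3$. Our final estimate is interior, so we may replace $a$ by $\zeta a+(1-\zeta)I$ with a cutoff function $\zeta$. Hence we assume that $a$ is defined on $\bR^n$ and that $a=I$ outside a compact set. No constant will depend on this set.

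\begin{lemma}\label{L21}
For a smooth function $u$, put $\Phi[u]:=u_z\,aDu-\frac12a(Du)\,e_n$. Then
\begin{gather}
(Lu)_z=L^*u_z,\qquad \dv\Phi[u]=u_zLu,\label{id1}\\
\Phi[u]\cdot Du=\tfrac12u_z\,a(Du),\qquad \Phi[u]\cdot e_n=\tfrac12\big(qu_z^2-|D_yu|^2\big).\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
The formal adjoint of \er{normal} is
\[ L^*m=\Delta_ym+\big[2h\cdot D_ym+qm_z+(\dv_yh+\tfrac12q_z)m\big]_z, \]
which gives the first identity. The second one is the difference of
\begin{align*}
\dv(u_z\,aDu)&=a(Du_z,Du)+u_z\big[a:D^2u+h_z\cdot D_yu+(\dv_yh+q_z)u_z\big],\\
\tfrac12\big(a(Du)\big)_z&=a(Du_z,Du)+u_z\big[h_z\cdot D_yu+\tfrac12q_zu_z\big].
\end{align*}
The identities \er{id2} follow from the definition of $\Phi$.
\end{proof}

We work in the infinite cylinders $Z=Z_r(y_0):=\{|y-y_0|<r\}\times\bR$. Since $L=\Delta$ for large $|z|$, the maximum principle holds for bounded functions in $Z$. If $F\in C_0^\infty(Z)$, and $\phi(z)$ is smooth and constant near $\pm\infty$, then the problem
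\[ Lu=-F\ \text{ in }Z,\qquad u=\phi(z)\ \text{ on }\pa Z \]
has a unique bounded solution. It is obtained by exhaustion, with the barrier $r^2-|y-y_0|^2$. It is smooth in $\overline Z$, and $u-\phi$ decays exponentially with all its derivatives as $|z|\to\infty$. For $\phi=0$ we denote this solution by $GF$.

Fix a smooth nondecreasing function $\phi$ with $\phi=0$ on $(-\infty,0]$ and $\phi(1-z)=1-\phi(z)$. The bounded solution of $Lu=0$ in $Z=Z_1(0)$ with $u=\phi(z)$ on $\pa Z$ will be called the \emph{transition solution}. Clearly $0<u<1$ in $Z$. Moreover,
\begin{equation}\label{mono}
u_z\ge0.
\end{equation}
Indeed, let $0\le F\in C_0^\infty(Z)$. Then $GF\ge0$, and since $L^*u_z=0$, Green's formula gives
\[ \int_Zu_zF=-\int_{\pa Z}\phi'\,a(\mathbf n,DGF)\ge0, \]
where $\mathbf n$ is the outer normal.

\begin{lemma}\label{L22}
For $|y|\le1/2$, the transition solution satisfies
\[ u(y,z)\le Ne^{\kappa z},\qquad 1-u(y,z)\le Ne^{-\kappa z}. \]
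\end{lemma}

\begin{proof}
The second estimate follows from the first one, applied to $1-u(y,1-z)$.

\emph{Step 1.} We first prove an integral estimate by an argument of Saint-Venant type (cf.\ \cite{T}). For $z\le0$, put
\[ E(z):=\int_{-\infty}^z\int_{|y|<1}u_z\,a(Du),\qquad J(z):=\int_{|y|<1}u\,|D_yu|^2(y,z)\,dy. \]
By Lemma \ref{L21}, $\dv(u\Phi[u])=\frac12u_za(Du)$. Since $u=0$ on $\pa Z\cap\{z\le0\}$, integration gives
\[ E+J=\int_{|y|<1}q\,u\,u_z^2\,dy\le N\|u\|_3\|u_z\|_3^2, \]
where the norms are taken in $L^3$ of the section at height $z$. By \er{mono}, $\nu\|u_z\|_3^3\le E'$. The Friedrichs inequality for $u^{3/2}$ and the bound $u\le1$ give $\|u\|_3^3\le N\min(1,J)$. Therefore
\[ E+J\le NE',\qquad E^{3/2}\le NE'. \]
Integrating the second inequality over $[-1,0]$, we get $E(-1)\le N$. The first one then yields $E(z)\le Ne^{\kappa z}$ for $z\le-1$, and $\int_z^{z+1}J\le Ne^{\kappa z}$ for $z\le-2$.

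Let $\Sigma$ be any sphere of radius $1/2$ in $\{|y|\le1\}$. The trace inequality for $u^{3/2}$, extended by zero, gives $\int_\Sigma u^3(\cdot,z)\le NJ(z)$. Together with \er{mono}, this shows that
\begin{equation}\label{mean}
\text{the mean of $u(\cdot,-\lambda)$ over $\Sigma$ is at most $Ne^{-\kappa\lambda}$ for all $\lambda\ge0$.}
\end{equation}

\emph{Step 2.} Fix $|y_0|\le1/2$ and $\lambda\ge0$. For $j\ge1$, let $M_j(z)$ be the mean of $u(\cdot,z)$ over the sphere $|y-y_0|=r$, where $r=2^{-j}$. Given $z_0$, let $H(y)$ be the harmonic function in $|y-y_0|<r$ with boundary values $u(\cdot,z_0)$. Let $\tilde u$ be the bounded solution of $L\tilde u=0$ in $Z_r(y_0)$ with boundary values $\phi(1+(z-z_0)/r)$. By \er{mono}, $u\le H+\tilde u$ on $\pa Z_r(y_0)$, and hence in $Z_r(y_0)$.

The function $\tilde u$ is a rescaled transition solution, so \er{mean} applies to it. Taking means over $|y-y_0|=r/2$, we obtain
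\[ M_{j+1}\big(z_0-(\lambda+j+1)2^{-j}\big)\le M_j(z_0)+Ne^{-\kappa(\lambda+j)}. \]
We iterate this inequality, starting from $M_1(-\lambda)\le Ne^{-\kappa\lambda}$. Since
\[ \sum_{j\ge1}(\lambda+j+1)2^{-j}=\lambda+3, \]
we get $u(y_0,-2\lambda-3)\le Ne^{-\kappa\lambda}$. As $u\le1$, the lemma follows.
\end{proof}

Taking twice a translated transition solution in $Z_{2r}(y_0)$, and its reflected analogue, we obtain the following barriers.

\begin{corollary}\label{C23}
For $\ve>0$ there is $K(\ve)=K(n,\nu,\ve)>0$ with the following property. For any $Z_r(y_0)$ and $z_0$, there are nonnegative solutions $\beta_\pm$ of $L\beta_\pm=0$ in the closure of $Z_r(y_0)$ such that
\[ \beta_\pm\ge1\ \text{ if }\pm(z-z_0)\ge0,\qquad \beta_\pm\le\ve\ \text{ if }\pm(z-z_0)\le-K(\ve)r. \]
\end{corollary}

The next lemma is an estimate of Aleksandrov type.

\begin{lemma}\label{L24}
Let $\Omega\subset Z_1(0)$ be a bounded open set, and let $w\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy $Lw\ge-1$ in $\Omega$ and $w\le0$ on $\pa\Omega$. Then $w\le N|\Omega|^{1/n}$.
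\end{lemma}

\begin{proof}
Translate a given point of $\Omega$ to the origin. Then $\Omega\subset\{|y|<2\}$, and we work in $Z=Z_4(0)$. The positive functional $F\mapsto GF(0)$ is given by a measure $m\ge0$ on $Z$. Since $L^*m=-\delta_0$, this measure is a smooth function away from the origin.

Let $\gamma(y)$ be the Green function of $-\Delta_y$ in $\{|y|<4\}$ with pole at $0$. Comparing $GF$ with solutions which depend only on $y$, we see that the projection of $m$ to the $y$-space is at most $\gamma(y)\,dy$. In particular, the axis $y=0$ carries no mass. Since $n-1\ge2$, we have $\gamma(y)\le N|y|^{5/2-n}$.

For $0<|y|<4$, put
\[ U(y,z):=\int_{-\infty}^zm(y,z')\,dz',\qquad\text{so that}\quad 0\le U\le\gamma. \]
For large $|z|$ the function $m$ is harmonic and integrable. Hence $m$ and its derivatives are integrable in $z$ and tend to $0$ as $|z|\to\infty$, locally uniformly in $y$. By \er{id1}, $(LU)_z=L^*m=0$. Letting $z\to-\infty$, we get $LU=0$.

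Let $\eta(y)$ be smooth, with compact support in $0<|y|<4$. We integrate $\dv(\eta^2U\Phi[U])$ over $\{z<R\}$ and use \er{id2}:
\[ \int_{z<R}\Big[\tfrac12\eta^2m\,a(DU)+2\eta Um\,a(D\eta,DU)\Big]\le\tfrac12\int\eta^2Uqm^2(y,R)\,dy. \]
The right side tends to $0$ as $R\to\infty$. By Young's inequality and $m=U_z$,
\[ \nu\int\eta^2m^3\le\int\eta^2m\,a(DU)\le N\int|D\eta|^2U^2U_z\le N\int|D\eta|^2\gamma^3\,dy. \]
Thus for $S_r:=\{r<|y|<2r\}\times\bR$, $r\le1$, and $\gamma_r:=r^{5/2-n}$, we have
\[ \int_{S_r}m\le N\gamma_rr^{n-1},\qquad\int_{S_r}m^3\le N\gamma_r^3r^{n-3}. \]
With $s:=n/(n-1)$, H\"older's inequality gives $\int_{S_r}m^s\le N\gamma_r^sr^{n-s}=Nr^{s/2}$. Summing over $r=2^{-j}$, we get $\|m\|_{L^s(\Omega)}\le N$.

Finally, let $\ve>0$, and take $F\in C_0^\infty(\Omega)$ with $0\le F\le1$ and $F=1$ on $\{w\ge\ve\}$. By the maximum principle, $w(0)\le\ve+GF(0)\le\ve+N|\Omega|^{1/n}$.
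\end{proof}

\begin{lemma}[First growth lemma]\label{L25}
There is $\ve_0=\ve_0(n,\nu)>0$ such that if $w\ge0$ and $Lw\le0$ in $B_r(x_0)$, and $|\{w<1\}\cap B_r(x_0)|\le\ve_0|B_r|$, then $w\ge1/2$ in $B_{r/2}(x_0)$.
\end{lemma}

\begin{proof}
Let $K=K(1/8)$ and $Q:=\{|y|<1,\ |z|<K\}$. Suppose first that $w\ge0$ and $Lw\le0$ near $\overline Q$. Take the barriers $\beta_\pm$ in $Z_1(0)$ with $z_0=\pm K$, and put $\psi:=1-|y|^2-\beta_+-\beta_-$. Then
\[ \psi\le1,\qquad\psi\le0\ \text{ on }\pa Q,\qquad\psi(0)\ge3/4,\qquad L\psi=-2(n-1). \]
Lemma \ref{L24}, applied to $\psi-w$ on $Q\cap\{\psi>w\}$, gives
\[ w(0)\ge3/4-N|Q\cap\{w<1\}|^{1/n}. \]
It remains to apply this estimate to copies of $Q$, dilated by the factor $r/(4K+4)$ and centered at the points of $B_{r/2}(x_0)$.
\end{proof}

\begin{lemma}\label{L26}
For $R>0$, the transition solution satisfies $u\ge\kappa(R)>0$ on the set $\{|y|\le1/8,\ z\ge-R\}$.
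\end{lemma}

\begin{proof}
We use a cubic analogue of Moser's logarithmic estimate. For $w:=\log u$ we have $\Phi[w]=u^{-2}\Phi[u]$, and so $\dv\Phi[w]=-w_z\,a(Dw)$. Let $\zeta=\eta(y)\psi(z)$, where $0\le\eta\in C_0^\infty(\{|y|<1/2\})$ equals $1$ for $|y|\le1/4$, and $\psi$ increases from $0$ to $1$ on $[-R-2,-R-1]$ and is constant on either side. Since $\zeta_z\ge0$, and $Dw$ decays exponentially as $z\to+\infty$,
\[ \int\zeta^3w_z\,a(Dw)=\int\Phi[w]\cdot D(\zeta^3)\le3\int\zeta^2w_z\,a(D\zeta,Dw). \]
As $w_z\ge0$, the Cauchy--Schwarz inequality gives
\[ \int\zeta^3w_z^3\le NI,\qquad\text{where}\quad I:=\int\zeta w_z<\infty. \]
By Lemma \ref{L22}, $u\ge1/2$ for $|y|\le1/2$ and $z\ge N$. This region contributes at most a constant to $I$. On the rest of the support of $\zeta$ we use H\"older's inequality, and obtain $I\le N+N(R)I^{1/3}$. Hence
\[ \int_{|y|<1/4}\log\frac1{u(y,-R-1)}\,dy\le I\le N(R). \]
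Let $x_0:=(0,-R)$. By \er{mono}, $|\{u<\delta\}\cap B_{1/4}(x_0)|\le N(R)/\log(1/\delta)$. For small $\delta=\delta(R)$, Lemma \ref{L25} gives $u\ge\delta/2$ in $B_{1/8}(x_0)$. One more use of \er{mono} completes the proof.
\end{proof}

\begin{lemma}[Second growth lemma]\label{L27}
There are $K_0>2$ and $\kappa_0\in(0,1)$, depending only on $n$ and $\nu$, such that if $w\ge0$ and $Lw\le0$ in $B_{K_0r}(x_0)$, and $w\ge1$ in $B_r(x_0)$, then $w\ge\kappa_0$ in $B_{2r}(x_0)$.
\end{lemma}

\begin{proof}
Let $x_0=0$ and $r=1$. Let $H(y)$ be harmonic in $1/8<|y|<3$, with $H=1$ on the inner sphere and $H=0$ on the outer one. Choose $\ve=\ve(n)>0$ so that $H\ge4\ve$ for $|y|\le2$. Put
\[ R:=3K(\ve)+2,\qquad\kappa_1:=\kappa(R)/2,\qquad R':=R+K(\kappa_1),\qquad K_0:=R'+4, \]
where $\kappa(R)$ is the constant in Lemma \ref{L26}.

Let $u$ be the transition solution, and let $\beta_-$ be the barrier in $Z_1(0)$ with $z_0=-R'$, which is at most $\kappa_1$ for $z\ge-R$. On the boundary of $\{|y|<1,\ -R'<z<0\}$ we have $u-\beta_-\le w$. Indeed, $u-\beta_-\le0$ on the bottom and on the lateral side, and $u\le1\le w$ on the top. Hence $w\ge\kappa_1$ for $|y|\le1/8$ and $-R\le z\le0$. By reflection, the same is true for $0\le z\le R$.

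Now take the barriers $\beta_\pm$ in $Z_3(0)$ with $z_0=\pm R$, which are at most $\ve$ for $|z|\le2$. By the maximum principle,
\[ w\ge\kappa_1(H-\beta_+-\beta_-)\quad\text{in }\{1/8<|y|<3,\ |z|<R\}. \]
Therefore $w\ge2\ve\kappa_1$ in $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The rest of the argument is standard, and we include it for completeness. Let $w\ge0$ solve $Lw=0$ in $B_{K_0+1}$, with $w(0)\le1$. It suffices to show that $w\le N$ in $B_{1/4}$, since \er{HE} then follows by scaling and a chain of balls.

Put $E_t:=\{w>t\}\cap B_1$ and $\theta:=\kappa_0/4$. By Lemmas \ref{L25} and \ref{L27}, if a ball $B\subset B_1$ satisfies $|B\setminus E_t|\le\ve_0|B|$, then $w>\theta t$ on $\overline B$. Let $\theta t\ge1$ and $x\in E_{\theta t}$. The balls $B_s((1-s)x)$, $0<s\le1$, contain $x$ and increase to $B_1$. Let $B$ be the largest of them which lies in $E_{\theta t}$. Since $0\notin E_{\theta t}$, it has radius $s<1$, and $\overline B$ contains a point where $w\le\theta t$. Hence $|B\setminus E_t|>\ve_0|B|$. The Vitali covering lemma gives $|E_{\theta t}\setminus E_t|\ge5^{-n}\ve_0|E_{\theta t}|$. By iteration,
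\[ |E_t|\le Nt^{-\delta}\quad\text{for }t>0,\qquad\text{where }\delta=\delta(n,\nu)>0. \]

Let $x\in B_{1/2}$ and $w(x)=M$. Put $r=r(M):=N_1M^{-\delta/n}$, with $N_1$ so large that $|E_{M/2}|\le\ve_0|B_r|$, and suppose that $r<1/2$. Let $M':=\sup_{B_r(x)}w$. Lemma \ref{L25}, applied to $(M'-w)/(M'-M/2)$, gives $M'\ge3M/2$. If $w$ took in $B_{1/4}$ a value $M$ so large that $\sum_{j\ge0}r((3/2)^jM)<1/4$, then repeating this step would show that $w$ is unbounded in $B_{1/2}$. This is impossible, and the theorem follows.
\end{proof}

\begin{remark}
Mollification preserves both \er{U} and the form of $T$ in \er{S}. Hence, if $T$ is only measurable, uniformly bounded solutions of the mollified equations are locally precompact in the uniform norm. Their limits are H\"older continuous, and the nonnegative ones satisfy \er{HE}. We make no claim about the uniqueness of such limits.
\end{remark}

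\section{Periodic coefficients and the effective drift}\label{S3}

We treat the two cases together. In the \emph{elliptic case}, $n\ge2$, $v=v(x)$ and $\cL_v:=L_v$. In the \emph{parabolic case}, $n\ge1$, $v=v(t,x)$ and $\cL_v:=-\pa_t+L_v$. Periodic functions are smooth and have period $2\pi$ in each variable, and $\av{\cdot}$ denotes the mean value.

We use the following form of the Fredholm alternative (see \cite{BLP,H} and \cite[Theorem 3.1]{CS}). For periodic $v$, there is a periodic $m>0$ with $\cL_v^*m=0$ and $\av m=1$. For each periodic $F$, the equation
\[ -\cL_v\chi=F-\av{mF} \]
has a periodic solution, unique up to an additive constant. We denote the solution with $\av{m\chi}=0$ by $\cG F$. The \emph{effective drift} is the vector
\begin{equation}\label{drift}
\bd(v):=\av{m\,\cL_vx}\in\bR^n.
\end{equation}

The first lemma extends the constructions of \cite{CS} to general structures.

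\begin{lemma}\label{L31}
In both cases, (II) implies (III).
\end{lemma}

\begin{proof}
Suppose that $\bd=\bd(v)\ne0$. Let $V_0$ be the range of $v$, and let $r,\theta$ be as in (II). With $\chi:=\cG(\cL_vx)$ we have $\cL_v(x+\chi)=\bd$. Let $\cL^\ve$ be the operator corresponding to $v(\ve^{-2}t,\ve^{-1}x)$, and put $X:=x+\ve\chi(\ve^{-2}t,\ve^{-1}x)$. In the elliptic case $t$ is omitted. Then
\[ \cL^\ve X=\ve^{-1}\bd,\qquad X-x=O(\ve),\qquad DX=O(1). \]
Take a smooth $\psi:\bR\to[0,1]$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[r/2,\infty)$.

In the elliptic case, choose a unit vector $\eta\perp\bd$, and put $W:=\psi(\eta\cdot X)$. Then $\cL^\ve W=O(1)$. Let $u^\ve$ solve $\cL^\ve u^\ve=0$ in $B_1$, with $u^\ve=W$ on $\pa B_1$. Since $\cL^\ve(\ve\,\bd\cdot X)=|\bd|^2$, the maximum principle gives $u^\ve-W=O(\ve)$.

In the parabolic case, put $\eta:=\bd/|\bd|$ and $W:=\psi(\eta\cdot X+\ve^{-1}|\bd|t)$. The argument of $\psi$ is annihilated by $\cL^\ve$, so again $\cL^\ve W=O(1)$. Moreover, $W=0$ for $|x|\le1$ and $t\le-N\ve$. Hence the solution $u^\ve$ of $\cL^\ve u^\ve=0$ in $C_1$, which equals $W$ on the parabolic boundary, vanishes for $t\le-N\ve$ and satisfies $u^\ve-W=O(\ve)$.

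In both cases $0\le u^\ve\le1$, while the oscillation of $u^\ve$ over $B_r$, or over $\{0\}\times B_r$, tends to $1$ as $\ve\to0$. This contradicts (II).
\end{proof}

\emph{In the rest of this section we assume (III).} We regard $b:=b^\alpha dv_\alpha$ as a matrix of $1$-forms on $V$, and introduce another such matrix,
\begin{equation}\label{c}
c:=\sym b-da.
\end{equation}
Their values on a vector $\omega$ are denoted by $b_\omega$ and $c_\omega$. The \emph{symbol} at a point of $V$ is $P:=a(\xi)$ in the elliptic case, and $P:=a(\xi)+i\tau$ in the parabolic case. We say that $c_\omega$ is \emph{trivial} at this point if the polynomial $c_\omega(\xi)$ is a constant multiple of $P$. In the parabolic case this means that $c_\omega=0$.

Let $\bar v$ and $w$ be periodic, and let $m$ and $\cG$ correspond to $\bar v$. Expand
\[ \cL_{\bar v+\ve w}=\cL_0+\ve\cL_1+\ve^2\cL_2+\ve^3\cL_3+O(\ve^4). \]
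We write $\cL_j[w]$ when the dependence on $w$ matters. Let $u_0$ be a solution of $\cL_0u_0=0$ which is the sum of a linear function of $x$ and a periodic function. For $j=1,2,3$, define
\[ F_j:=\cL_1u_{j-1}+\dots+\cL_ju_0,\qquad u_j:=\cG F_j,\qquad\lambda_j:=\av{mF_j}. \]
Then
\[ \cL_{\bar v+\ve w}(u_0+\ve u_1+\ve^2u_2+\ve^3u_3)=\ve\lambda_1+\ve^2\lambda_2+\ve^3\lambda_3+O(\ve^4). \]
Average this equality against the positive adjoint solution for $\bar v+\ve w$. By (III), the left side gives zero. Therefore
\begin{equation}\label{lam}
\lambda_1=\lambda_2=\lambda_3=0.
\end{equation}

We first apply \er{lam} with a constant $\bar v\in V$ and $u_0=\eta\cdot x$. Then $m=1$, and $\cG$ divides each nonconstant exponential by the value of $P$ at its frequency. Directly from \er{Lv} and \er{c},
\begin{equation}\label{waves}
\begin{aligned}
\cL_1[\omega e^{ik\cdot x}]\,u_0&=i\,b_\omega(k,\eta)\,e^{ik\cdot x},\\
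\cL_1[\omega e^{ik\cdot x}]\,e^{i\xi\cdot x}&=\big(c_\omega(\xi)-b_\omega(k+\xi,\xi)\big)e^{i(k+\xi)\cdot x}.
\end{aligned}
\end{equation}
Factors $e^{i\tau t}$ pass through these formulas unchanged.

\begin{lemma}[One wave]\label{L32}
For all $\xi,\eta\in\bR^n$, we have the identity of $2$-forms
\begin{equation}\label{two}
a(\xi)\,db(\xi,\eta)+c(\xi)\wedge b(\xi,\eta)=0.
\end{equation}
In the parabolic case, in addition, at each point of $V$ and for each $\omega\in\bR^l$, either $b_\omega=0$ or $c_\omega=0$.
\end{lemma}

\begin{proof}
Take $w=2\operatorname{Re}\big(\omega e^{i(\xi\cdot x+\tau t)}\big)$, with $\omega\in\bC^l$, $0\ne\xi\in\bZ^n$ and $\tau\in\bZ$. In the elliptic case, $\tau=0$. We have $\cL_2u_0=\pa_\beta b^\alpha_{ij}\,w_\beta\,D_iw_\alpha\,\eta_j$. Together with \er{waves}, this gives
\[ 0=\lambda_2=-2\operatorname{Im}\bigg[\bar\omega_\beta\,\omega_\alpha\Big(\frac{c^\beta(\xi)\,b^\alpha(\xi,\eta)}{a(\xi)+i\tau}+\pa_\beta b^\alpha(\xi,\eta)\Big)\bigg]. \]
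For $\tau=0$, the expression in parentheses is real, and so it must be symmetric in $\alpha,\beta$. This is \er{two}. For $\tau=1$ and real $\omega$, we get $c_\omega(\xi)\,b_\omega(\xi,\eta)=0$. Both identities are polynomial in $\xi$, so they extend from $\bZ^n$ to $\bR^n$. If a product of polynomials vanishes, then so does one of the factors.
\end{proof}

\begin{lemma}[Three waves]\label{L33}
In the elliptic case, suppose that at some point of $V$, and for some $\omega\in\bR^l$, the matrix $c_\omega$ is not trivial and $b_\omega\ne0$. Then $b_\omega$ has rank one, and $c_\omega+\sym b_\omega$ is a multiple of $a$.
\end{lemma}

\begin{proof}
We omit the index $\omega$. Let $k_1,k_2\in\bZ^n$ be linearly independent, let $k_3:=-k_1-k_2$, and take
\[ w=2\omega\operatorname{Re}\sum_{j=1}^3\gamma_je^{ik_j\cdot x},\qquad\gamma_j\in\bC. \]
Up to order, the only triples of the frequencies $\pm k_j$ with zero sum are $(k_1,k_2,k_3)$ and its negative. Hence $\lambda_3=2\operatorname{Re}(i\gamma_1\gamma_2\gamma_3\Lambda)$ with $\Lambda$ independent of the $\gamma_j$, and \er{lam} gives $\Lambda=0$. Now
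\[ \lambda_3=\av{\cL_1\cG\cL_1\cG\cL_1u_0}+\av{\cL_1\cG\cL_2u_0}+\av{\cL_2\cG\cL_1u_0}+\av{\cL_3u_0}. \]
Each $\cG$ produces one denominator $a(k_j)$. Computing the first term by \er{waves}, we get
\[ 0=\Lambda=\sum_{j\ne j'}\frac{b(k_j,\eta)\,\big[c(k_j)+b(k_{j'},k_j)\big]\,c(k_{j'})}{a(k_j)\,a(k_{j'})}+\sum_j\frac{Q_j}{a(k_j)}+Q_0, \]
where $Q_0,\dots,Q_3$ are polynomials in $k_1,k_2$. Multiply this equality by $a(k_1)a(k_2)a(k_3)$. The result is a polynomial identity, which therefore holds for all $k_1,k_2\in\bC^n$.

Take $k_1=\xi$ and $k_2=\zeta$ on the cone $\Gamma:=\{\xi\in\bC^n:a(\xi)=0\}$. Then $a(k_3)=2a(\xi,\zeta)$, and only the two terms with $\{j,j'\}=\{1,2\}$ survive:
\[ a(\xi,\zeta)\Big\{b(\xi,\eta)\big[c(\xi)+b(\zeta,\xi)\big]c(\zeta)+b(\zeta,\eta)\big[c(\zeta)+b(\xi,\zeta)\big]c(\xi)\Big\}=0. \]
Since $\Gamma$ is a cone, the part of highest degree in $\xi$ vanishes separately:
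\begin{equation}\label{three}
a(\xi,\zeta)\,c(\xi)\,\big\{c(\zeta)\,b(\xi,\eta)+b(\xi,\zeta)\,b(\zeta,\eta)\big\}=0\qquad\text{for }\xi,\zeta\in\Gamma.
\end{equation}

The polynomial $a(\xi)$ is irreducible over $\bR$ and has no repeated factors over $\bC$. So it divides every real polynomial which vanishes on $\Gamma$. As $c$ is not trivial, we can fix $\zeta\in\Gamma$ with $c(\zeta)\ne0$.

If $n\ge3$, then $\Gamma$ is irreducible and spans $\bC^n$. The first two factors in \er{three} do not vanish identically for $\xi\in\Gamma$. Hence the third one vanishes for all $\xi\in\bC^n$, and $b$ has rank one. If $n=2$, then $\zeta,\bar\zeta$ form a basis of $\bC^2$. Take $\xi=\bar\zeta$. Since $a(\bar\zeta,\zeta)>0$ and $c(\bar\zeta)\ne0$, the form $b(\bar\zeta,\cdot)$ is a multiple of $b(\zeta,\cdot)$, and again $b$ has rank one.

Thus $b=e\otimes f$ with nonzero $e,f\in\bR^n$. Finally, take $\xi=\bar\zeta$ and $\eta=f$ in \er{three}, now for an arbitrary $\zeta\in\Gamma$. We find that the real polynomial $c(\zeta)\,(e\cdot\zeta)\,\big(c(\zeta)+b(\zeta)\big)$ vanishes on $\Gamma$. Hence $a$ divides its last factor.
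\end{proof}

These two lemmas give information at a single point of $V$. The next one connects different points. For a smooth path $\gamma:[0,1]\to V$, consider the linear system for $\eta(s)\in\bR^n$,
\begin{equation}\label{ode}
a_{11}(\gamma)\,\eta'=-b_{\gamma'}(e_1,\eta)\,e_1,
\end{equation}
where $b$ is evaluated at $\gamma(s)$. This system is invariant under reparametrization, and the map $\eta(0)\mapsto\eta(1)$ is invertible.

\begin{lemma}[Two layers]\label{L34}
Let $\eta$ solve \er{ode}, and let $\omega_0,\omega_1\in\bR^l$. For $j=0,1$, denote by $b_j,c_j$ the values of $b_{\omega_j},c_{\omega_j}$ at $\gamma(j)$, and put $\eta_j:=\eta(j)$. If $c_0$ is not trivial and $b_1\eta_1\ne0$, then $c_1$ is not trivial and $b_0\eta_0\ne0$.
\end{lemma}

\begin{proof}
Let $I_0,I_1$ be open arcs of the circle $\bR/2\pi\bZ$ with disjoint closures. Let $\psi(x_1)$ be a periodic function with values in $[0,1]$, such that $\psi=j$ on $I_j$. Put $\bar v:=\gamma(\psi(x_1))$.

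Only the first component of $\eta(s)$ varies. Hence $\eta(\psi(x_1))$ is the gradient of a function $u_0$, which is linear plus periodic, and \er{ode} gives $\cL_0u_0=0$. Similarly, $m=\mu(\psi(x_1))$, where $\mu>0$ solves $(a_{11}\mu)'=b_{\gamma'}(e_1,e_1)\mu$ along $\gamma$. Thus in the layer $\Sigma_j:=\{x_1\in I_j\}$ we have $Du_0=\eta_j$, the function $m$ equals a constant $m_j>0$, and $-\cL_0$ has constant coefficients, with the symbol $P_j$ taken at $\gamma(j)$.

Let $\varphi_j$ be periodic functions supported in $\Sigma_j$. Then
\[ \cL_1[\omega_j\varphi_j]u_0=b_j(D\varphi_j,\eta_j),\qquad\av{m\,\cL_1[\omega_j\varphi_j]\chi}=-m_j\av{\varphi_j\,c_j:D^2\chi} \]
for periodic $\chi$; the second formula follows by integration by parts. Put $\chi_j:=\cG\,b_j(D\varphi_j,\eta_j)$. Since $\av{m\,b_j(D\varphi_j,\eta_j)}=0$, we have $-\cL_0\chi_j=b_j(D\varphi_j,\eta_j)$.

We apply the equality $\lambda_2=0$ to $w=\omega_0\varphi_0+\omega_1\varphi_1$ and to each of its two terms, and subtract. The supports are disjoint, so the contributions of $\cL_2$ cancel, and
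\begin{equation}\label{layers}
m_0\av{\varphi_0\,c_0:D^2\chi_1}+m_1\av{\varphi_1\,c_1:D^2\chi_0}=0.
\end{equation}
By bilinearity, this also holds for complex $\varphi_j$. The second term vanishes if $b_0\eta_0=0$. It also vanishes if $c_1$ is trivial, because $\cL_0\chi_0=0$ in $\Sigma_1$. So it suffices to find $\varphi_1$ such that $c_0:D^2\chi_1\not\equiv0$ in $\Sigma_0$.

Let $x'$ denote all the variables other than $x_1$, including $t$ in the parabolic case. Fix an integer value $k\ne0$ of the dual variable, and regard $P_0$, $P_1$, $c_0(\xi)$ and $\ell:=b_1(\xi,\eta_1)$ as polynomials in $\xi_1$. By our assumptions, for $k$ outside a proper algebraic set, $P_0$ does not divide $c_0$, and $\ell\not\equiv0$. We choose such a $k$. The polynomial $\ell$ is real and of degree at most one, while $P_1$ has no real roots. Hence $\ell$ and $P_1$ are coprime.

Write $-\cL_0(g(x_1)e^{ik\cdot x'})=(\mathcal Ag)e^{ik\cdot x'}$. Here $\mathcal A$ is an ordinary differential operator of second order, equal to $P_j(-iD_1)$ on $I_j$. Since $P_0$ does not divide $c_0$, there is a solution $g$ of $\mathcal Ag=0$ on $I_0$ with $c_0(-iD_1)g\not\equiv0$. Continue $g$ as a solution in both directions until it enters $I_1$, and join the two ends smoothly inside $I_1$. We get a periodic $g$ with $\mathcal Ag\in C_0^\infty(I_1)$. By B\'ezout's identity for $P_1$ and $\ell$, there are $\tilde g,\varphi\in C_0^\infty(I_1)$ such that
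\[ \mathcal Ag=P_1(-iD_1)\tilde g+i\ell(-iD_1)\varphi. \]
For $\varphi_1:=\varphi e^{ik\cdot x'}$, it follows that $\chi_1=(g-\tilde g)e^{ik\cdot x'}$ up to a constant. In $\Sigma_0$ this function equals $ge^{ik\cdot x'}$, and so $c_0:D^2\chi_1\not\equiv0$ there.
\end{proof}

\section{Classification of elliptic and parabolic equations}\label{S4}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
A positive factor does not change the solutions of an elliptic equation, and $T$ satisfies \er{U} on each compact subset of $V$. Hence (IV) and (IV$'$) imply (I), by the classical results and Theorem \ref{T1}. The implication (I)$\Rightarrow$(II) follows by applying the rescaled Harnack inequality to $u-\inf u$ and $\sup u-u$. The implication (II)$\Rightarrow$(III) is Lemma \ref{L31}. We now assume (III) and distinguish three cases.
\smallskip

\emph{Case 1: $b\equiv0$.} Then $L_v$ has the form \er{ND}.
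\smallskip

\emph{Case 2: $c_\omega$ is trivial at all points and for all $\omega$.} Then $c=\sigma a$ for a smooth scalar $1$-form $\sigma$, and $\sigma=0$ in the parabolic case. By \er{c} and \er{two},
\[ \sym b=da+\sigma a,\qquad db+\sigma\wedge b=0. \]
Substituting the first equality into the symmetric part of the second one, we get $a\,d\sigma=0$. Since $V$ is simply connected, $\sigma=d\log\rho$ for some $\rho>0$. In the parabolic case we take $\rho=1$. Now $d(\rho b)=0$, so $\rho b=dT$ for a matrix function $T$. Since $d(\sym T)=d(\rho a)$, we can choose the constant of integration so that $\sym T=\rho a$. Then $\rho(v)L_vu=D_i(T_{ij}(v)D_ju)$, which is the form \er{D}.
\smallskip

\emph{Case 3: $b\not\equiv0$, and some $c_\omega$ is not trivial.} Any two points of $V$ can be joined by a path, and $\eta(1)$ in \er{ode} can be prescribed arbitrarily. Therefore Lemma \ref{L34} shows that, at every point of $V$ and for every $\omega$,
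\begin{equation}\label{iff}
b_\omega\ne0\quad\Longleftrightarrow\quad c_\omega\text{ is not trivial.}
\end{equation}
In the parabolic case this contradicts Lemma \ref{L32}, so Theorem \ref{T3} is proved.

In the elliptic case, fix $v_0$ and $\omega_0$ with $b_{\omega_0}(v_0)\ne0$. By \er{iff} and Lemma \ref{L33}, $b_{\omega_0}(v_0)=e\otimes f$ with nonzero vectors $e$ and $f$. Let $\gamma$ be any path starting at $v_0$, and let $\eta(s)$ solve \er{ode} with $\eta(0)\perp f$. Then $b_{\omega_0}(v_0)\eta(0)=0$. Lemma \ref{L34}, applied to the part of the path between $0$ and $s$, gives
\[ b_\omega(\gamma(s))\,\eta(s)=0\qquad\text{for all $s$ and $\omega$.} \]
By \er{ode}, $\eta(s)$ is then constant. Consequently,
\begin{equation}\label{ker}
b\,\eta=0\quad\text{on $V$, for all }\eta\perp f.
\end{equation}

Next, $c_\omega+\sym b_\omega$ is always a multiple of $a$. This follows from \er{iff} and Lemma \ref{L33} if $b_\omega\ne0$, and from \er{iff} alone if $b_\omega=0$. In other words,
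\[ b+b^t=da+\sigma a \]
for a scalar $1$-form $\sigma$. Evaluate this equality on a fixed nonzero $\eta\perp f$. By \er{ker}, we get $\sigma=d\log\rho$ with $\rho:=1/a(\eta)$. Also by \er{ker}, $\rho b=\pi\otimes f$ for a vector $\pi$ of $1$-forms. Hence
\[ d(\rho a)=\pi\otimes f+f\otimes\pi. \]
The linear map $g\mapsto g\otimes f+f\otimes g$ is injective. It follows that
\[ \rho a=(\rho a)(v_0)+g\otimes f+f\otimes g \]
for a smooth vector function $g$ on $V$ with $dg=\pi$. Put $T:=\frac12(\rho a)(v_0)+g\otimes f$. Then $T+T^t=\rho a$ and $dT=\rho b$, so that
\[ \rho(v)L_vu=D_i(T_{ij}(v)D_ju)+T_{ij}(v)D_{ij}u. \]
This is the form \er{S}, and Theorem \ref{T2} is proved.
\end{proof}

\begin{remark}\label{R41}
The three forms are easy to recognize. If $\rho L_v$ has the form \er{ND}, then $b=0$. If it has the form \er{D}, then $c=a\,d\log\rho$. If it has the form \er{S}, then $c+\sym b=a\,d\log\rho$, and every $b_\omega$ has rank at most one. For $n\ge2$, the symmetric part of a rank one matrix is never a multiple of $a$. Hence a structure \er{S} with nonconstant $T$ cannot be reduced to \er{D} or \er{ND} by a factor $\rho(v)$.
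\end{remark}

\begin{proof}[Proof of Corollary \ref{C1}]
The operator has the form \er{ND} for $\vartheta=0$, the form \er{D} for $\vartheta=1$, and the form \er{S} with $T=a/2$ for $\vartheta=1/2$. This proves sufficiency. For necessity, take $v=q$ and $V=(1-\delta,1+\delta)$. With $E:=e_n\otimes e_n\,dq$, we have
\[ b=\vartheta E,\qquad c=(\vartheta-1)E,\qquad c+\sym b=(2\vartheta-1)E. \]
Since $e_n\otimes e_n$ is not a multiple of $a$, it remains to apply Remark \ref{R41} and Theorems \ref{T2} and \ref{T3}.
\end{proof}

\begin{remark}
For the equation $p(v)\pa_tu=D_i(T_{ij}(v)D_ju)$ considered in \cite{CS}, we have $b=p^{-1}dT$ and $c=-(\sym T)\,d(p^{-1})$. By Theorem \ref{T3}, the Harnack inequality holds uniformly in $v$ if and only if one of the functions $p$, $T$ is constant on $V$. So no relation between the values of $p$ and $T$ can restore it, as long as both are allowed to vary.

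For the sum of squares $\sum_k(\sigma_{ik}D_i)^2$, where $\sigma$ ranges over a ball of invertible matrices, we have $b=\sigma\,d\sigma^t$ and $c=-\sym b$. Here $b_\omega$ can be any matrix, so the elliptic Harnack inequality is not uniform for $n\ge2$. Thus the restriction to one direction $f$ in Theorem \ref{T1} cannot be dropped.
\end{remark}

\begin{remark}
In Theorems \ref{T2} and \ref{T3}, $v$ is an arbitrary function of all the independent variables. Classes in which some coefficients depend only on a part of the variables, such as $p=p(x)$ in \cite{PE}, are not structures in our sense, and the classification does not apply to them.
\end{remark}

\end{document}
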